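\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the asymptotic orthogonality relation for $\GL(n,\R)$}
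\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldfeld, Stade and Woodbury proved an asymptotic orthogonality relation, with a power saving, for the Hecke eigenvalues of Maass cusp forms for $\SL(n,\Z)$. We give a short proof with the same saving. It needs neither the Ishii--Stade conjecture nor the Ramanujan conjecture at infinity. The result is unconditional for $n\le5$. For $n\ge6$ it depends only on their conjectured lower bound for Rankin--Selberg $L$-functions.

We integrate a Fourier coefficient of the automorphic kernel against a high power of the determinant. Stade's formula evaluates the spectral side, and the Kloosterman terms are majorized by the constant term of one convergent Eisenstein series. No Whittaker function has to be estimated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its history}
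Fix $n\ge2$ and let $\{\phi_j\}$ be an orthogonal basis of Hecke--Maass cusp forms for $\SL(n,\Z)$. Write $\alpha^{(j)}\in\mathbb C^n$ for the Langlands parameter of $\phi_j$, and put
\[
L(s,\phi_j)=\sum_{m\ge1}\lambda_j(m)m^{-s},\qquad \mathcal L_j=L(1,\Ad\phi_j).
\]
An asymptotic orthogonality relation says that the average of $\lambda_j(\ell)\overline{\lambda_j(m)}$, with weights $\mathcal L_j^{-1}$ and over a growing part of the spectrum, tends to $\delta_{\ell,m}$.

Bruggeman \cite{Bru} proved such a relation for $n=2$. The case $n=3$ is due to Blomer \cite{Bl13} and to Goldfeld and Kontorovich \cite{GK13}, and Zhou \cite{Zh} conjectured the general case. Goldfeld, Stade and Woodbury treated $n=4$ in \cite{GSW21} (see also \cite{Wo}), and general $n$, conditionally, in \cite{GSW}. Matz and Templier \cite{MT} obtained an unweighted analogue from the Arthur--Selberg trace formula. Jana \cite{Ja} obtained a weighted one for forms ordered by analytic conductor, with the continuous spectrum included.

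Much of \cite{GSW} is spent on a pointwise bound for an inverse Whittaker transform. This requires the continuation of Mellin transforms of Whittaker functions, by the conjectural Ishii--Stade recurrences, and an analysis of all their iterated residues. Our purpose is to prove the main theorem of \cite{GSW} without that work. We use no result proved in \cite{GSW}.

\subsection{The lower bound conjecture}
One hypothesis of \cite{GSW} remains when $n\ge6$. For a form $\phi$ with parameter $\alpha$, put $c(\phi)=\prod_j(1+|\alpha_j|)$. The constant $1$ counts as the cusp form for $\SL(1,\Z)$, with $\alpha=0$ and $L(1,\Ad 1)=1$.

\begin{conjecture}[Lower bounds for Rankin--Selberg $L$-functions]\label{conj}
If $\phi,\phi'$ are Hecke--Maass cusp forms for $\SL(n_1,\Z)$ and $\SL(n_2,\Z)$ with $n_1+n_2\le n$, then for $t\in\R$ and $\eps>0$,
\[
|L(1+it,\phi\times\phi')|\gg_\eps\big(c(\phi)c(\phi')(|t|+2)\big)^{-\eps}.
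\]
\end{conjecture}

\subsection{The test function}
Write $\alpha_{jk}=\alpha_j-\alpha_k$, $\alpha_S=\sum_{j\in S}\alpha_j$ and $\alpha\cdot\alpha=\sum_j\alpha_j^2$.

\begin{definition}[The test function of \cite{GSW}]
For an integer $R\ge1$ and $T\ge1$, let
\begin{align*}
\mathcal F_R(\alpha)&=\prod_{\substack{S,S'\subseteq\{1,\dots,n\}\\ 1\le\#S=\#S'\le n-2}}(1+\alpha_S-\alpha_{S'})^{R/2},\\
h_{T,R}(\alpha)&=\frac{\Big|e^{\alpha\cdot\alpha/(2T^2)}\,\mathcal F_R(\tfrac\alpha2)\prod_{j\ne k}\Gamma\big(\frac{1+2R+\alpha_{jk}}4\big)\Big|^2}{\prod_{j\ne k}\Gamma\big(\frac{1+\alpha_{jk}}2\big)}.
\end{align*}
\end{definition}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $n\ge2$ and $R\ge1$ be integers, and put $\kappa=R\big(\binom{2n}{n}-2^n\big)$. If $n\ge6$, assume Conjecture \ref{conj}. Then for all positive integers $\ell,m$, all $T\ge1$ and all $\eps>0$,
\[
\sum_{j=1}^\infty\lambda_j(\ell)\overline{\lambda_j(m)}\,\frac{h_{T,R}(\alpha^{(j)})}{\mathcal L_j}
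=\delta_{\ell,m}\sum_{i=1}^{n-1}\mathfrak c_i\,T^{\kappa+n-i}
+O_{n,R,\eps}\Big((\ell m)^{\frac{n+1}2}\,T^{\kappa+\eps}\Big).
\]
The constants $\mathfrak c_i$ depend only on $n$ and $R$. They are positive for odd $i$ and zero for even $i$.
\end{theorem}

\begin{remark}[Comparison with \cite{GSW}]
The theorem in \cite{GSW} has the same powers of $T$, and the larger exponent $\frac{n^2+13}4$ on $\ell m$. It also assumes temperedness at infinity and the Ishii--Stade conjecture, and its proof takes $R$ large.

One detail of that statement needs correcting: it asserts that every $\mathfrak c_i$ is positive. The asymptotic formula determines these constants, and those of even index vanish by parity (see \S\ref{sec:sum}).
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{prop:total} gives the stated formula, with $\mathfrak c_i=0$ for even $i$, for the sum $\mathcal C+\mathcal E$ of the cuspidal and Eisenstein contributions. The left side above is $\mathcal C$, and Theorem \ref{th:eis} puts $\mathcal E$ into the error term. Lemma \ref{lem:signs} shows that $\mathfrak c_i>0$ for odd $i$.
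\end{proof}

\subsection{Outline of the proof and its sources}
We take a Fourier coefficient of the automorphic kernel in each variable and evaluate both at the same point of the diagonal torus. Whittaker functions then appear only through $|W_\alpha|^2$. Integration against the $s$-th power of the determinant replaces $|W_\alpha|^2$ by gamma factors. When $s>n-1$, the trivial bound for the Kloosterman terms is integrable as well. This gives a Kuznetsov formula with an explicit error term, Theorem \ref{th:kuz}.

We then choose $s=2n-2$. Up to a small error, $h_{T,R}$ is the product of Stade's gamma factors, a Gaussian and a polynomial, so the formula applies to it. Since $s$ is even, the main term is the integral of a polynomial against a Gaussian.

Several ingredients are borrowed. Deriving the Kuznetsov formula from the kernel goes back to Zagier. Xiaoqing Li carried this out for $\SL(n,\Z)$, together with the use of Stade's formula; see \cite[\S11.6]{Go} and \cite{LiQ}. Compactly supported test functions are used in higher rank by Blomer \cite{Bl23} and Jana \cite{Ja}. Lemma \ref{lem:relevant} is Friedberg's observation \cite{Fr}, and our Eisenstein majorant is a form of the trivial bound of \cite{DR}. The positivity argument in Corollary \ref{cor:local} is the usual one for local Weyl laws \cite{DKV}. Inequality \eqref{eq:ep} has a counterpart in \cite{GSW}, and the count in \S\ref{sec:eis} follows that paper. What we add is the combination of a large $s$ with this majorant, and the reduction of $h_{T,R}$ to the resulting formula.

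\section{Preliminaries}

This section and the next fix notation and state the standard results that we use.

\subsection{Notation}
Let $G=\SL(n,\R)$, $K=\SO(n)$, $\Gamma_n=\SL(n,\Z)$ and $\mathfrak h^n=G/K$. Let $U$ be the upper triangular unipotent subgroup, $[U]=U(\Z)\backslash U$, and $A$ the positive diagonal subgroup of $G$. Put
\[
d=\tfrac{n(n-1)}2,\qquad \br x=1+|x|,\qquad \fa=\{x\in\R^n:x_1+\dots+x_n=0\},\qquad \rho_j=\tfrac{n+1}2-j.
\]
For $a\in A$ write $a^\alpha=\prod_ja_j^{\alpha_j}$, $y_p=a_p/a_{p+1}$ and $da=\prod_{p=1}^{n-1}dy_p/y_p$. (The order of the $y_p$ is the reverse of that in \cite{Go,GSW}.) The invariant measure on $\mathfrak h^n=UA$ is $dz=a^{-2\rho}\,du\,da$. The power function on $\mathfrak h^n$ is $I_\alpha(ua)=a^{\alpha+\rho}$.

For $m\ge1$, let $D_m\in A$ have coordinates $y=(1,\dots,1,m)$. It is proportional to $\mathrm{diag}(1,\dots,1,1/m)$, and $D_m^\rho=m^{(n-1)/2}$. Define characters of $U$ by
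\[
\psi(u)=e^{2\pi i(u_{1,2}+\dots+u_{n-1,n})},\qquad \psi_m(u)=\psi(D_muD_m^{-1}).
\]
Finally, put
\[
\cG_s(\alpha)=\prod_{j\ne k}\Gamma\Big(\frac{s+\alpha_{jk}}2\Big),\qquad
Q_s=\frac{\cG_s}{\cG_1},\qquad
d_sa=\prod_{p=1}^{n-1}y_p^{\,ps}\cdot a^{-2\rho}\,da.
\]
We call $\alpha\in\fa\otimes\mathbb C$ \emph{unitary} if $-\overline\alpha$ is a permutation of $\alpha$ and all $|\re\alpha_j|<\frac12$.

The letter $C$ denotes a positive constant depending only on $n$ and $s$, which may change from line to line. Implied constants may depend on $n,R,s,\tau,N,\eps$, but never on $\ell$, $m$, $T$ or the test function $H$.

\subsection{Whittaker functions}
Let $W_\alpha$ be the completed Jacquet--Whittaker function on $\mathfrak h^n$ \cite[\S5.9]{Go}. It has the same eigenvalues as $I_\alpha$ under the invariant differential operators, and $W_\alpha(uz)=\psi(u)W_\alpha(z)$. For unitary $\alpha$ and real $s\ge1$, Stade's formula \cite[Theorem 1.1]{St} gives
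\begin{equation}\label{eq:stade}
\int_A|W_\alpha(a)|^2\,d_sa=C\,\cG_s(\alpha).
\end{equation}
In particular $\cG_s(\alpha)$ and $Q_s(\alpha)$ are positive. For $\Phi\in C_c^\infty(A)$, Whittaker inversion (\cite[Chapter 15]{Wa}, \cite{GK12}) reads
\begin{equation}\label{eq:inv}
\Phi(a)=C\int_\fa\Phi^\#(it)\,\overline{W_{it}(a)}\,\frac{dt}{\cG_0(it)},
\qquad \Phi^\#(\alpha)=\int_A\Phi(a)W_\alpha(a)\,a^{-2\rho}\,da.
\end{equation}

\subsection{The spherical transform}
For a function $f$ on $\fa$, let $\widehat f(\alpha)=\int_\fa f(x)e^{\alpha\cdot x}\,dx$.

\begin{definition}[Admissible test function]
We call $H$ \emph{admissible} if $H=\widehat f$, where $f$ is smooth, invariant under permutations, and supported in $|x|\le1$.
\end{definition}

We use the spherical Paley--Wiener and inversion theorems \cite[Chapter IV, \S7]{He}. They attach to each admissible $H$ a smooth bi-$K$-invariant function $F$ on $G$, supported in a compact set independent of $H$, such that
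\begin{equation}\label{eq:selberg}
\int_{\mathfrak h^n}F(z^{-1}z')\,\Psi(z')\,dz'=H(\alpha)\Psi(z)
\end{equation}
whenever $\Psi$ has the same eigenvalues as $I_\alpha$. It is given by
\begin{equation}\label{eq:F}
F(g)=\int_\fa H(it)\,\varphi_{-it}(g)\,\mu(t)\,dt,\qquad \varphi_\alpha(g)=\int_KI_\alpha(kg)\,dk,
\end{equation}
where the Plancherel density satisfies $0\le\mu(t)\ll\br t^d$.

\subsection{The Borel Eisenstein series}
Identify $w\in S_n$ with the matrix sending the $j$-th basis vector to the $w(j)$-th. The Bruhat cell $\Gamma_n(w)$ consists of the elements $u_1cwu_2\in\Gamma_n$ with $u_1,u_2\in U$ and $c$ diagonal.

For real $\tau>1$, the series $\sum_{\gamma\in U(\Z)\backslash\Gamma_n}I_{\tau\rho}(\gamma z)$ converges locally uniformly. Its constant term is computed one cell at a time \cite[II.1.5, II.1.7]{MW95}: for $b\in A$,
\begin{equation}\label{eq:const}
\int_{[U]}\ \sum_{\gamma\in U(\Z)\backslash\Gamma_n(w)}I_{\tau\rho}(\gamma ub)\,du
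=c_{w,\tau}\,b^\rho\,(wbw^{-1})^{\tau\rho},\qquad c_{w,\tau}<\infty.
\end{equation}

\section{Spectral decomposition}

Let $H$ be admissible. Langlands' spectral decomposition gives the pre-trace formula \cite[\S4]{Ar}
\begin{equation}\label{eq:pretrace}
\mathbf K(z,z'):=\sum_{\gamma\in\Gamma_n}F(z^{-1}\gamma z')=C\int H(\alpha_\varpi)\,\varpi(z)\overline{\varpi(z')}\,d\varpi,
\end{equation}
which converges absolutely and locally uniformly. Here $\varpi$ runs over the discrete and continuous spectrum of $\Gamma_n\backslash\mathfrak h^n$, and $\alpha=\alpha_\varpi$ is its Langlands parameter.

Residual forms, and Eisenstein series induced from them, have no nondegenerate Fourier coefficients \cite{MW89}. The rest is the \emph{generic spectrum}. It consists of the cusp forms and of Eisenstein series indexed by
\begin{itemize}
\item a partition $n=n_1+\dots+n_r$ with $r\ge2$,
\item Hecke--Maass cusp forms $f_i$ for $\SL(n_i,\Z)$, and
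\item purely imaginary $z_1,\dots,z_r$ with $\sum n_iz_i=0$.
\end{itemize}
The parameter of such a series is made up of $r$ blocks, the $i$-th being the parameter of $f_i$ shifted by $z_i$.

For generic $\varpi$, with Hecke eigenvalues $\lambda_\varpi(m)$, we have
\begin{equation}\label{eq:fourier}
\int_{[U]}\varpi(uz)\overline{\psi_m(u)}\,du=A_\varpi\,\lambda_\varpi(m)\,D_m^{-\rho}\,W_\alpha(D_mz).
\end{equation}
The known bounds towards the Ramanujan conjecture \cite{LRS} imply that $\alpha$ is unitary and $\lambda_\varpi(m)\ll m$.

\begin{definition}[The harmonic measure]
On the generic spectrum, let $d\nu=C\,\cG_1(\alpha)|A_\varpi|^2\,d\varpi$.
\end{definition}

The Rankin--Selberg and Langlands--Shahidi formulas for $A_\varpi$ (see \cite{GMW,GSW24}) describe this measure. With the right choice of $C$, the cusp form $\phi_j$ has mass $\mathcal L_j^{-1}$. On the Eisenstein series attached to $f_1,\dots,f_r$,
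\begin{equation}\label{eq:nuEis}
d\nu=c_{n_1,\dots,n_r}\,\frac{|dz_1\cdots dz_{r-1}|}{\prod_iL(1,\Ad f_i)\,\prod_{i<j}|L(1+z_i-z_j,f_i\times\widetilde f_j)|^2}.
\end{equation}

\section{Kuznetsov trace formula}

The following unconditional theorem is proved in this section and the next.

\begin{theorem}[Kuznetsov formula with an error term]\label{th:kuz}
Let $\tau>1$ and $s>\tau(n-1)$. For admissible $H$ and $\ell,m\ge1$,
\[
\int\lambda_\varpi(\ell)\overline{\lambda_\varpi(m)}\,H(\alpha)Q_s(\alpha)\,d\nu=\mathcal M+\mathcal K,
\]
where the integral converges absolutely, and
\begin{align}
\mathcal M&=\delta_{\ell,m}\,C\int_\fa H(it)\,\frac{\cG_s(it)}{\cG_0(it)}\,dt,\label{eq:M}\\
\mathcal K&\ll(\ell m)^{\tau(n-1)/2}\int_\fa|H(it)|\,\br t^{\,d(s+1-\tau)}\,dt.\label{eq:K}
\end{align}
\end{theorem}

For $a\in A$, put $b=D_\ell^{-1}a$, $b'=D_m^{-1}a$ and
\[
\cS(a)=(D_\ell D_m)^\rho\int_{[U]}\int_{[U]}\mathbf K(ub,u'b')\,\overline{\psi_\ell(u)}\,\psi_m(u')\,du\,du'.
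\]
We compute $\int_A\cS(a)\,d_sa$ in two ways.

\subsection{Spectral side}
By \eqref{eq:pretrace} and \eqref{eq:fourier},
\[
\cS(a)=C\int\lambda_\varpi(\ell)\overline{\lambda_\varpi(m)}\,H(\alpha)\,\frac{|W_\alpha(a)|^2}{\cG_1(\alpha)}\,d\nu.
\]
Hence \eqref{eq:stade} gives
\begin{equation}\label{eq:spec}
\int\lambda_\varpi(\ell)\overline{\lambda_\varpi(m)}\,HQ_s\,d\nu=C\int_A\cS(a)\,d_sa.
\end{equation}
The interchange of integrals is valid if $\ell=m$ and $H\ge0$ on unitary parameters. It is also valid whenever the left side converges absolutely, and \S\ref{sec:local} will show that it always does.

\subsection{Geometric side}
Define
\[
J_a(g)=\int_UF(xg)\,\psi(axa^{-1})\,dx.
\]
This function is right $K$-invariant, and
\begin{equation}\label{eq:equiv}
J_a(b^{-1}ug)=\overline{\psi_\ell(u)}\,J_a(b^{-1}g)\qquad(u\in U).
\end{equation}
Unfold the $u$-integral in $\cS(a)$ and substitute $u^{-1}=bxb^{-1}$. This gives $\cS=\sum_{w\in S_n}\cS_w$, where
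\begin{equation}\label{eq:Sw}
\cS_w(a)=(D_\ell D_m)^\rho\,b^{2\rho}\int_{[U]}\ \sum_{\gamma\in U(\Z)\backslash\Gamma_n(w)}J_a(b^{-1}\gamma ub')\,\psi_m(u)\,du.
\end{equation}
The sum is locally finite because $F$ has compact support. We define $\mathcal M$ and $\mathcal K$ as the contributions of $w=1$ and of $w\ne1$ to the right side of \eqref{eq:spec}.

\begin{lemma}[The identity term]
Formula \eqref{eq:M} holds.
\end{lemma}

\begin{proof}
The cosets in $\Gamma_n(1)$ are represented by diagonal matrices $v\in K$ with entries $\pm1$. By \eqref{eq:equiv}, the term of $v$ contains the factor $\int_{[U]}\overline{\psi_\ell(vuv^{-1})}\psi_m(u)\,du$. This vanishes unless $v$ is scalar and $\ell=m$. Therefore
\[
\cS_1(a)=\delta_{\ell,m}\,C\,a^{2\rho}J_a(1)=\delta_{\ell,m}\,C\,\Phi_a(a),\qquad\text{where }\ \Phi_a(c)=\int_UF(a^{-1}uc)\,\psi(u)\,du.
\]
The function $\Phi_a$ lies in $C_c^\infty(A)$, and by \eqref{eq:selberg},
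\[
\Phi_a^\#(\alpha)=\int_{\mathfrak h^n}F(a^{-1}z)W_\alpha(z)\,dz=H(\alpha)W_\alpha(a).
\]
So \eqref{eq:inv} gives $\Phi_a(a)=C\int_\fa H(it)|W_{it}(a)|^2\,dt/\cG_0(it)$. Now integrate over $a$ using \eqref{eq:stade}. The double integral converges absolutely, since $H(it)$ decays rapidly and Stirling's formula gives
\begin{equation}\label{eq:ratio}
0\le\frac{\cG_s(it)}{\cG_0(it)}\ll\prod_{j<k}\br{t_{jk}}^s.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[Relevant Weyl elements]\label{lem:relevant}
Suppose that $w\ne1$ and $\cS_w$ is not identically zero. Then there is a $k$ with $1\le k<n$ such that $w(i)>w(j)$ whenever $i\le k<j$.
\end{lemma}

\begin{proof}
Let $\gamma=u_1cwu_2\in\Gamma_n(w)$ and $V=U\cap\gamma^{-1}U\gamma$. The part of \eqref{eq:Sw} coming from $U(\Z)\gamma U(\Z)$ unfolds to an integral over $(V\cap\Gamma_n)\backslash U$. By \eqref{eq:equiv} it contains the factor
\[
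\int_{(V\cap\Gamma_n)\backslash V}\overline{\psi_\ell(\gamma v\gamma^{-1})}\,\psi_m(v)\,dv.
\]
Suppose $w(i+1)>w(i)+1$ for some $i$. Take $v=u_2^{-1}(1+xE_{i,i+1})u_2$ with $x\in\R$, where $E_{i,j}$ is a matrix unit. Then $\gamma v\gamma^{-1}$ is $U$-conjugate to some $1+x'E_{w(i),w(i+1)}$. Thus $v\in V$ and $\psi_\ell(\gamma v\gamma^{-1})=1$, while $\psi_m(v)\neq1$ for suitable $x$. The factor then vanishes for every $\gamma$, contrary to hypothesis.

So $w(i)\ge w(i+1)-1$ for all $i$. Put $k=w^{-1}(n)$. Working down from $k$, we find $w(k-1)=n-1$, \dots, $w(1)=n-k+1$. Thus $w$ takes its $k$ largest values on $\{1,\dots,k\}$, and $k<n$ because $w\ne1$.
\end{proof}

\section{Bounding the geometric side}

\subsection{The Kloosterman contribution}

\begin{lemma}[Majorization by a power function]\label{lem:J}
For every integer $N\ge0$, all $a\in A$ and all $g\in G$,
\[
J_a(g)\ll\Omega(a)\,I_{\tau\rho}(g),\qquad\text{where }\ 
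\Omega(a)=\int_\fa|H(it)|\,\br t^d\prod_{p=1}^{n-1}\Big(1+\frac{y_p}{\br t}\Big)^{-N}dt.
\]
\end{lemma}

\begin{proof}
Both $|J_a|$ and $I_{\tau\rho}$ are left $U$-invariant and right $K$-invariant, so we may take $g\in A$. Then $J_a(g)$ vanishes outside a fixed compact subset of $A$, on which $I_{\tau\rho}\asymp1$.

Fix $\chi\in C_c^\infty(G)$, independent of $H$, equal to $1$ on the support of $F$. By \eqref{eq:F},
\[
J_a(g)=\int_\fa H(it)\mu(t)\int_U(\chi\varphi_{-it})(xg)\,e^{2\pi i\sum_py_px_{p,p+1}}\,dx\,dt.
\]
Differentiating under the integral that defines $\varphi_{-it}$ shows that the derivatives of $\chi\varphi_{-it}$ of order $j$ are $O_j(\br t^j)$. Integrate by parts $N$ times in each variable $x_{p,p+1}$ for which $y_p>\br t$. This gives $J_a(g)\ll\Omega(a)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:K}]
Let $w$ and $k$ be as in Lemma \ref{lem:relevant}. Since $a^\rho=\prod_{i<j}(a_i/a_j)^{1/2}$, we have
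\[
\frac{a^\rho}{(waw^{-1})^{\rho}}=\prod_{\substack{i<j\\ w(i)>w(j)}}\frac{a_i}{a_j}=\prod_{p=1}^{n-1}y_p^{e_p},
\]
where $e_p$ counts the pairs $i\le p<j$ with $w(i)>w(j)$. These exponents satisfy
\begin{equation}\label{eq:ep}
e_p\le p(n-1),\qquad \sum_pe_p\ \ge\sum_{i\le k<j}(j-i)=\frac{nk(n-k)}2\ \ge\ d.
\end{equation}
Insert Lemma \ref{lem:J} into \eqref{eq:Sw}, use $I_{\tau\rho}(b^{-1}g)=b^{-\rho-\tau\rho}I_{\tau\rho}(g)$, and apply \eqref{eq:const}. We obtain
\begin{align*}
\cS_w(a)&\ll\Omega(a)\,(D_\ell D_m\,bb')^\rho\;b^{-\tau\rho}\,(wb'w^{-1})^{\tau\rho}\\
&=\Omega(a)\,a^{2\rho}\;D_\ell^{\tau\rho}\,(wD_mw^{-1})^{-\tau\rho}\prod_py_p^{-\tau e_p}.
\end{align*}
Here $D_\ell^\rho=\ell^{(n-1)/2}$ and $(wD_mw^{-1})^{-\rho}=m^{\rho_{w(n)}}\le m^{(n-1)/2}$. Therefore
\[
\int_A|\cS_w(a)|\,d_sa\ll(\ell m)^{\tau(n-1)/2}\int_\fa|H(it)|\,\br t^d\prod_{p=1}^{n-1}\left(\int_0^\infty\frac{y^{ps-\tau e_p}}{(1+y/\br t)^{N}}\,\frac{dy}y\right)dt.
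\]
Take $N>ns$. By \eqref{eq:ep} and $s>\tau(n-1)$, each exponent $ps-\tau e_p$ lies in $(0,N)$. So the $y$-integrals converge, and their product is a constant times
\[
\br t^{\,ds-\tau\sum_pe_p}\le\br t^{\,d(s-\tau)}.
\]
Summing over $w$ gives \eqref{eq:K}.
\end{proof}

\subsection{An upper bound for the spectrum}\label{sec:local}
Theorem \ref{th:kuz} is now proved when $\ell=m$ and $H\ge0$ on unitary parameters. The next result uses only that case.

\begin{corollary}[Local Weyl bound with harmonic weights]\label{cor:local}
Let $\tau>1$ and $s>\tau(n-1)$. For $\beta\in\fa$ and $X\ge1$,
\begin{align}
\int_{|\im\alpha-\beta|\le1}Q_s\,d\nu&\ll\prod_{j<k}\br{\beta_{jk}}^s+\br\beta^{d(s+1-\tau)}\ll\br\beta^{ds},\label{eq:local}\\
\int_{|\alpha|\le X}Q_s\,d\nu&\ll X^{ds+n-1}.\label{eq:global}
\end{align}
\end{corollary}

\begin{proof}
Choose a smooth radial $f\ge0$ on $\fa$, of integral $1$ and supported in $|x|\le\eta\le\frac12$, with $\widehat f\ge0$ on $i\fa$. A convolution square will do. Put
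\[
H_1(\alpha)=\sum_{w\in S_n}\widehat f(\alpha-iw\beta).
\]
Then $H=H_1^2$ is admissible. For unitary $\alpha$ we have $\overline{H_1(\alpha)}=H_1(-\overline\alpha)=H_1(\alpha)$, so $H(\alpha)\ge0$.

Each term of $H_1(\alpha)$ is within $O(\eta)$ of its value at $i\im\alpha$, which is nonnegative. If $|\im\alpha-\beta|\le1$, the term $w=1$ is $1+O(\eta)$. So $H(\alpha)\ge\frac12$ for such $\alpha$, once $\eta$ is fixed small enough in terms of $n$.

Finally, $H(it)\ll\sum_w\br{t-w\beta}^{-N}$ for every $N$. Theorem \ref{th:kuz} with $\ell=m=1$, together with \eqref{eq:ratio}, gives \eqref{eq:local}. Covering by $O(X^{n-1})$ unit balls gives \eqref{eq:global}.
\end{proof}

Every admissible $H$ decays rapidly on unitary parameters, and $\lambda_\varpi(m)\ll m$. So \eqref{eq:global} shows that the left side of \eqref{eq:spec} always converges absolutely. This completes the proof of Theorem \ref{th:kuz}.

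\section{Asymptotic formula for the main term}

From now on let $0<\eps<1$ and
\[
s=2n-2,\qquad \tau=1+\frac2n-\frac\eps d.
\]
Then $1<\tau<2$, so Theorem \ref{th:kuz} applies, and
\begin{equation}\label{eq:params}
d(s+1-\tau)=ds-(n-1)+\eps,\qquad \frac{\tau(n-1)}2\le\frac{n+1}2.
\end{equation}
We also put
\[
M=R(2^{n-2}-1),\qquad q=2^{n-2}R-n+1.
\]
For $R=1$ and $n=2,3,4,5,\dots$ we have $q=0,0,1,4,\dots$, and in all cases
\begin{equation}\label{eq:q}
q\ge\lfloor n/2\rfloor-1.
\end{equation}

\subsection{Reduction to a polynomial times a Gaussian}
For fixed real $c$, bounded $\re z$ and $\im z\to+\infty$, Stirling's series gives the asymptotic expansion
\begin{equation}\label{eq:stirling}
\Gamma(c+z)\Gamma(c-z)\sim2\pi\,(-iz)^{2c-1}e^{i\pi z}\exp\Big(-\sum_{j\ge1}\frac{B_{2j+1}(c)}{j(2j+1)}\,z^{-2j}\Big),
\end{equation}
where the $B_j$ are the Bernoulli polynomials. Only even powers of $z$ occur in the series.

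\begin{lemma}\label{lem:poly}
There is an even symmetric polynomial $P$ with real coefficients, of degree $\kappa-ds$ and depending only on $n$ and $R$, such that for all unitary $\alpha$,
\[
h_{T,R}(\alpha)=Q_s(\alpha)\,e^{\alpha\cdot\alpha/T^2}\Big(P(\alpha)+O\Big(\br\alpha^{\kappa-ds-2q}\sum_{j<k}\br{\alpha_{jk}}^{-2}\Big)\Big).
\]
\end{lemma}

\begin{proof}
The polynomial $\mathcal F_R(\alpha/2)^2$ is the product of $\big(1-\frac14(\alpha_S-\alpha_{S'})^2\big)^R$ over unordered pairs of distinct sets with $1\le\#S=\#S'\le n-2$. Its degree is
\[
R\sum_{j=1}^{n-2}\binom nj\Big(\binom nj-1\Big)=\kappa-2Rd.
\]
For each $j<k$, exactly $2^{n-2}-1$ of the pairs have symmetric difference $\{j,k\}$. Let $P_0$ be the product over the pairs whose symmetric difference has more than two elements. For unitary $\alpha$, the number $\alpha\cdot\alpha$ is real and $\cG_s(\alpha)>0$. Hence
\[
h_{T,R}(\alpha)=Q_s(\alpha)\,e^{\alpha\cdot\alpha/T^2}\,|Y(\alpha)|,\qquad Y(\alpha)=P_0(\alpha)\prod_{j<k}g(\alpha_{jk}),
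\]
where
\[
g(z)=\Big(1-\frac{z^2}4\Big)^M\,\frac{\Gamma\big(\frac{1+2R+z}4\big)^2\,\Gamma\big(\frac{1+2R-z}4\big)^2}{\Gamma\big(\frac{s+z}2\big)\,\Gamma\big(\frac{s-z}2\big)}.
\]

The function $g$ is even and holomorphic for $|\re z|\le1$. When we apply \eqref{eq:stirling} to it, the exponential factors cancel, and the leading power of $z$ is $2M+2R-s=2q$. So there is an even real polynomial $p$ of degree $2q$ with
\[
g(z)=p(z)+O(\br z^{-2})\qquad(|\re z|\le1).
\]
Put $P=P_0\prod_{j<k}p(\alpha_{jk})$. Its degree is $\kappa-2Rd-2Md+2qd=\kappa-ds$. Replacing $g$ by $p$ one factor at a time shows that $Y-P$ is within the stated error.

It remains to compare $|Y|$ with $Y$. They are equal if $\alpha\in i\fa$. Otherwise $\alpha_k=-\overline{\alpha_j}$ for some $j\ne k$, so $|\alpha_{jk}|<1$ and $g(\alpha_{jk})\ll1$. In that case $Y(\alpha)$ is itself within the stated error.
\end{proof}

\subsection{The sum over the generic spectrum}\label{sec:sum}
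Let $\mathcal C$ and $\mathcal E$ be the cuspidal and Eisenstein parts of
\[
\int\lambda_\varpi(\ell)\overline{\lambda_\varpi(m)}\,h_{T,R}(\alpha)\,d\nu.
\]

\begin{proposition}\label{prop:total}
For every $n\ge2$, unconditionally,
\[
\mathcal C+\mathcal E=\delta_{\ell,m}\sum_{i=1}^{n-1}\mathfrak c_i\,T^{\kappa+n-i}+O\Big((\ell m)^{\frac{n+1}2}T^{\kappa+\eps}\Big),
\]
where the $\mathfrak c_i$ depend only on $n$ and $R$, and vanish for even $i$.
\end{proposition}

\begin{proof}
\emph{The error in Lemma \ref{lem:poly}.} By \eqref{eq:local}, \eqref{eq:params} and $s\ge2$,
\[
\int_{|\im\alpha-\beta|\le1}\br{\alpha_{jk}}^{-2}Q_s\,d\nu\ll\br\beta^{ds-2}+\br\beta^{ds-(n-1)+\eps}.
\]
On this set $e^{\alpha\cdot\alpha/T^2}\ll e^{-|\beta|^2/(2T^2)}$. Also $2q+2\ge n-1$ by \eqref{eq:q}. Integrating over $\beta$, we see that the error in Lemma \ref{lem:poly} contributes
\[
\ll\ell m\int_\fa e^{-|\beta|^2/(2T^2)}\br\beta^{\kappa-(n-1)+\eps}\,d\beta\ll\ell m\,T^{\kappa+\eps}.
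\]

\emph{An admissible test function.} We have $e^{\alpha\cdot\alpha/T^2}=\widehat{f_T}(\alpha)$ with $f_T(x)=CT^{n-1}e^{-T^2|x|^2/4}$. Fix a smooth radial $\chi_0$ that is supported in $|x|\le1$ and equals $1$ for $|x|\le\frac12$. Then $H=P\cdot\widehat{\chi_0f_T}$ is admissible, since multiplication by $P$ corresponds to a symmetric differential operator. Integration by parts in the transform of $(1-\chi_0)f_T$ gives
\[
H(\alpha)=P(\alpha)\,e^{\alpha\cdot\alpha/T^2}+O(\br\alpha^{-N})
\]
for every $N$, uniformly for $T\ge1$ and unitary $\alpha$. By \eqref{eq:global}, replacing $Pe^{\alpha\cdot\alpha/T^2}$ by $H$ costs $O(\ell m)$.

Now apply Theorem \ref{th:kuz} to $H$. By \eqref{eq:params},
\[
\mathcal K\ll(\ell m)^{\frac{n+1}2}\Big(1+\int_\fa e^{-|t|^2/T^2}\br t^{\kappa-(n-1)+\eps}\,dt\Big)\ll(\ell m)^{\frac{n+1}2}\,T^{\kappa+\eps}.
\]

\emph{The main term.} Because $s/2=n-1$ is an integer,
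\begin{equation}\label{eq:Pi}
\Pi(t):=P(it)\,\frac{\cG_s(it)}{\cG_0(it)}=P(it)\prod_{j<k}\ \prod_{v=0}^{n-2}\Big(v^2+\frac{t_{jk}^2}4\Big)
\end{equation}
is an even polynomial of degree $\kappa$. Let $\Pi_j$ be its homogeneous part of degree $j$, and set
\begin{equation}\label{eq:ci}
\mathfrak c_i=C\int_\fa\Pi_{\kappa+1-i}(t)\,e^{-|t|^2}\,dt,
\end{equation}
with $C$ as in \eqref{eq:M}. The substitution $t\mapsto Tt$ gives
\[
\mathcal M=\delta_{\ell,m}\sum_{i=1}^{\kappa+1}\mathfrak c_i\,T^{\kappa+n-i}+O(1).
\]
The terms with $i\ge n$ are $O(T^\kappa)$. For even $i$ the degree $\kappa+1-i$ is odd, so $\mathfrak c_i=0$.
\end{proof}

\section{Bounding the Eisenstein spectrum}\label{sec:eis}

\begin{theorem}[The Eisenstein contribution]\label{th:eis}
If $n\le5$, or if Conjecture \ref{conj} holds, then $\mathcal E\ll\ell m\,T^{\kappa+\eps}$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:poly} gives $h_{T,R}(\alpha)\ll Q_s(\alpha)\br\alpha^{\kappa-ds}e^{-|\alpha|^2/T^2}$. By a dyadic decomposition it suffices to show, for $X\ge2$, that
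\begin{equation}\label{eq:eis}
\int_{\substack{\varpi\text{ Eisenstein}\\ |\alpha|\le X}}Q_s\,d\nu\ll X^{ds+\eps}.
\end{equation}
Assume Conjecture \ref{conj}. Fix a partition $n=n_1+\dots+n_r$ with $r\ge2$, and put
\[
d_i=\frac{n_i(n_i-1)}2,\qquad d'=\sum_{i<j}n_in_j=d-\sum_id_i.
\]
Note that $d'\ge n_1(n-n_1)\ge n-1$. If $|\alpha|\le X$, then each $z_i$ and each parameter $\alpha_{f_i}$ has size at most $X$. Stirling's formula, applied to the $d'$ pairs of indices in different blocks, gives
\[
Q_s(\alpha)\ll X^{(s-1)d'}\prod_iQ_s(\alpha_{f_i}).
\]
By the conjecture, the integral over $z$ of the Rankin--Selberg factors in \eqref{eq:nuEis} is $O(X^{r-1+\eps})$. By \eqref{eq:global} for $\SL(n_i,\Z)$, with the same $s$,
\[
\sum_{|\alpha_{f_i}|\le X}\frac{Q_s(\alpha_{f_i})}{L(1,\Ad f_i)}\ll X^{d_is+n_i-1},
\]
and this is trivially true when $n_i=1$. So the partition contributes at most a constant times $X$ to the power
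\[
(s-1)d'+(r-1+\eps)+\sum_i(d_is+n_i-1)=ds+(n-1-d')+\eps\le ds+\eps.
\]
This proves \eqref{eq:eis} under the conjecture. Lemma \ref{lem:small} removes the conjecture when $n\le5$.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{The signs of the constants}

\begin{lemma}\label{lem:signs}
If $i\le n-1$ is odd, then $\mathfrak c_i>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi} we have $\Pi(t)=P_0(it)\prod_{j<k}p^*(t_{jk})$, where, as $u\to+\infty$,
\[
p^*(u):=p(iu)\prod_{v=0}^{n-2}\Big(v^2+\frac{u^2}4\Big)
=\Big(1+\frac{u^2}4\Big)^M\frac{|\Gamma(\frac{1+2R+iu}4)|^4}{|\Gamma(\frac{iu}2)|^2}+O(u^{s-2}).
\]
It suffices to show that the top $\lfloor n/2\rfloor$ coefficients of $p^*$, as a polynomial in $u^2$, are positive. Each $\Pi_{\kappa+1-i}$ in question is then a nonempty sum of positive multiples of products of squares of nonzero real linear forms, and \eqref{eq:ci} is positive.

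Since $p^*$ has degree $2q+s$, inequality \eqref{eq:q} lets us read these coefficients from \eqref{eq:stirling}. Use $\Gamma(z+1)=z\Gamma(z)$ to lower $\frac{1+2R}4$ to $c=\frac14$ or $\frac34$. This splits off a polynomial in $u^2$ with positive coefficients. Up to a positive multiple of a power of $u$, what remains has the following expansion in $x=u^{-2}$:
\[
(1+4x)^M\exp\Big(\sum_{j\ge1}\theta_jx^j\Big),\qquad
|\theta_j|=\frac{2\cdot16^j\,|B_{2j+1}(c)|}{j(2j+1)}=\frac{|E_{2j}|}{2j}.
\]
The Euler numbers satisfy $|E_{2j}|\le(2j)!$, so $|\theta_j|\le(2j-1)!\le j^{2j}/j$.

The constant coefficient is $1$. Fix $k$ with $2\le2k\le n-2$, so that $M\ge4^k-1$. Up to order $k$, the exponential is majorized coefficientwise by $\exp\big(\sum_j(k^2x)^j/j\big)=\sum_jk^{2j}x^j$. The coefficients $b_j=4^j\binom Mj$ of $(1+4x)^M$ satisfy
\[
\frac{b_{j-1}}{b_j}=\frac j{4(M-j+1)}\le\frac k{4(4^k-k)}\le\frac1{2k^2}\qquad(1\le j\le k).
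\]
So the coefficient of $x^k$ in the product is at least $b_k\big(1-\sum_{j=1}^k2^{-j}\big)>0$.
\end{proof}

\subsection{The cases $n\le5$}
In \cite{GSW}, Conjecture \ref{conj} for $n\le5$ is attributed to functoriality and the method of de la Vall\'ee Poussin. That method allows one exceptional real zero, so we give an argument that accounts for it.

Let $X$ be large and $\delta=c_0/\log X$, with $c_0>0$ a small absolute constant. Let $\phi,\phi'$ be Hecke--Maass cusp forms of level one, with degrees $n_1\ge n_2$ satisfying $n_1+n_2\le5$ and parameters of size at most $X$. Then $n_2\le2$, so $\phi'$ is self-dual. We quote three facts about $L(z)=L(z,\phi\times\phi')$.
\begin{enumerate}
\item[(a)] In the region $\re z\ge1-\delta$, $|\im z|\le3X$, there is at most one zero of $L$. It is real, and can occur only if $\phi$ is also self-dual \cite[Theorem A.1]{HB}.
\item[(b)] This zero does not occur if $(n_1,n_2)$ is $(1,1)$, $(2,1)$ \cite{HR}, $(3,1)$ \cite{Ba} or $(2,2)$ \cite{RW}. Nor does it occur if $(n_1,n_2)=(3,2)$ and $\phi\ne\Sym^2\phi'$ \cite{Luo}. These results are collected in \cite[Proposition 1.1]{TZ}.
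\item[(c)] For $1<\sigma\le2$ we have $(\sigma-1)L(\sigma,\phi\times\widetilde\phi)\ll X^\eps$, and likewise for $\phi'$ \cite[Theorem 2]{LiN}.
\end{enumerate}

\begin{lemma}\label{lem:small}
For $n\le5$, the bound \eqref{eq:eis} holds unconditionally.
\end{lemma}

\begin{proof}
Let $|t|\le2X$. Call $(\phi,\phi',t)$ \emph{exceptional} if the zero in (a) exists and $|t|\le1$. We first show that $|L(1+it)|\gg X^{-\eps}$ in all other cases.

For $\re z\ge1+\delta$, the Euler product and (c) give
\[
|\log L(z)|\le\tfrac12\log L(1+\delta,\phi\times\widetilde\phi)+\tfrac12\log L(1+\delta,\phi'\times\widetilde{\phi'})=o(\log X).
\]
If $L$ has a pole at $1$, multiply it by $(z-1)/z$. This preserves the last estimate and decreases $|L|$ on the line $\re z=1$. On the disc of radius $3\delta$ about $1+2\delta+it$, the function $L$ has no zero, and $|L|\le X^{O(1)}$ by convexity. The Borel--Carath\'eodory inequality gives $\log L\ll\log X$ on the concentric disc of radius $5\delta/2$. The three circles theorem, with radii $\delta$, $2\delta$ and $5\delta/2$, then gives $\log L(1+it)=o(\log X)$, as required.

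The argument of \S\ref{sec:eis} therefore bounds the part of \eqref{eq:eis} that involves no exceptional triple. By (b), an exceptional triple requires $n=5$, $r=2$ and one of the following:
\begin{itemize}
\item the degrees are $(4,1)$, and we put $\pi=\phi$;
\item $\phi=\Sym^2\phi'$, so that $L(z)=L(z,\phi')L(z,\pi)$ with $\pi=\Sym^3\phi'$. This lift is cuspidal because $\phi'$ has level one \cite{KS}.
\end{itemize}
In both cases $\pi$ is a self-dual cusp form on $\GL(4)$, and $L(z,\pi)$ has a zero in $[1-\delta,1)$.

By Landau's argument there is at most one such $\pi$. Indeed, given a second one $\pi'$, the Rankin--Selberg square of $1\boxplus\pi\boxplus\pi'$ would have a triple pole at $1$ and at least four zeros in $[1-\delta,1)$. Its logarithm has nonnegative Dirichlet coefficients, so for small $c_0$ the number of such zeros is at most the order of the pole \cite[Lemma 5.9]{IK}.

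The parameter of $\pi$ determines those of $\phi$ and $\phi'$ in each case, and $|z_1-z_2|\le1$. So the exceptional Eisenstein series have $\im\alpha$ in a bounded number of unit balls. By \eqref{eq:local} they contribute $O(X^{ds})$.
\end{proof}

\end{document}
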